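\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}

\title[Random walks in cones with vanishing drift]
{Survival and conditional limit theorems for random walks in cones with vanishing drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines how the probability that a random walk never leaves a convex cone tends to zero with the drift.
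We show that it is asymptotic to the product of the harmonic function of the limiting centred walk at the starting point, the Brownian harmonic function at the drift, and an explicit constant.
This proves a conjecture of Hoang and Raschel, who had established it for small-step walks in the quarter plane, for every convex cone in every dimension.
The cone need not be smooth, the walk need not be lattice-valued, and the drift may vanish tangentially to the boundary.
We also obtain a single formula that covers all long time horizons, finite or infinite, and a limit theorem for the walk conditioned on survival.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random walks killed on leaving a cone model non-colliding particles, queues in parallel, and constrained lattice paths.
For a fixed step distribution their survival probabilities have been studied in depth.
If the walk is centred, its exit time $\tau$ satisfies $\PP_x(\tau>n)\sim cV(x)n^{-p/2}$, where $V$ is a discrete harmonic function and $p$ is the degree of the positive Brownian harmonic function $h$ of the cone \cite{DW15,DW19,DW24}.
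A fixed nonzero drift is treated in \cite{Dur14,GR16,NW26}.
If the drift points into the cone, the walk survives forever with positive probability.

Here we study the passage between these two regimes: how small is the probability of surviving forever when the drift $b$ is small?
On the half-line, small-drift problems can be approached through fluctuation theory; see \cite{Wac09}, and \cite{DSW} for triangular arrays.
In higher dimensions there are exact formulae for Brownian motion \cite{BBO05,GR14} and for some walks arising in representation theory \cite{LLP12,Des16}.
For general lattice walks in convex cones, with $b\to0$ along an interior direction, Hoang and Raschel \cite{HR26} conjectured that
\begin{equation}\label{eq:conj}
\PP_x(\tau=\infty)\sim \kappa\, V(x)\,h(b),
\qquad \kappa=\frac{2^{1-p}\pi^{d/2}}{\Gamma(p+d/2)}.
\end{equation}
They proved this for small-step walks in the quarter plane, using the degeneration of an elliptic curve, and left other cones and higher dimensions open.

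We first obtain the asymptotics of $\PP_x(\tau>T)$ when the drift tends to zero in an arbitrary way within the closed cone and the horizon $T\le\infty$ tends to infinity at an arbitrary speed (Theorem~\ref{thm:A}).
From this we deduce the conjecture, together with a necessary and sufficient condition on the covariances for \eqref{eq:conj} to hold (Theorem~\ref{thm:B}).
We then describe the conditioned walk, both during its first steps and on the diffusive scale (Theorem~\ref{thm:C}).
All three results rest on a comparison with Brownian motion whose relative error is uniform in the drift and in the horizon (Theorem~\ref{thm:D}).
When $p>2$, the order of the moments that we assume cannot be lowered (Remark~\ref{rmk:sharp}).

The invariance principle alone gives no such comparison.
A walk with drift $b$ is at risk on every spatial scale between $1$ and $1/\dist(b,\partial\cC)$, where $\cC$ is the cone, so errors must be summed over an unbounded number of scales.
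We absorb them into a supermartingale built from a Brownian Green potential.
This device is due to Denisov and Wachtel \cite{DW24} for centred walks, and has a precursor in \cite{Var99}.
Their estimate of the potential uses pointwise Green function bounds in cones with a regular boundary.
We replace those bounds by translation arguments, which use only convexity and are unaffected by a drift in the closed cone (Lemmas~\ref{lem:growth} and~\ref{lem:occ}).

Sections~\ref{s:cones} and~\ref{s:walks} set up the notation and the assumptions.
The results are stated in Section~\ref{s:results} and illustrated in Section~\ref{s:examples}.
Section~\ref{s:BM} collects uniform estimates for Brownian motion, which lead to Theorem~\ref{thm:D} in Section~\ref{s:proofD}.
Section~\ref{s:limit} computes the Brownian small-drift limit, and Section~\ref{s:proofABC} completes the proofs of Theorems~\ref{thm:A}--\ref{thm:C}.

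\section{Convex cones and Brownian motion}\label{s:cones}

Let $d\ge2$. By a \emph{cone} we mean a nonempty open convex cone $K\ne\RR^d$ with vertex at the origin.
The \emph{depth} of a point $x\in\RR^d$ is $\delta(x):=\dist(x,\RR^d\setminus K)$.
Fix a vector $e$ with $\delta(e)\ge1$.
We write $x\preceq y$ if $y-x\in\overline K$, and call a function \emph{increasing} if it is nondecreasing for $\preceq$.
By convexity $K+\overline K=K$, and
\begin{equation}\label{eq:order}
\delta(x+y)\ge\delta(x)+\delta(y)\quad(x,y\in\overline K),
\qquad -|y|e\preceq y\preceq|y|e\quad(y\in\RR^d).
\end{equation}

\subsection{The Brownian survival function}
Let $W$ be a standard Brownian motion in $\RR^d$, let $G$ be a standard Gaussian vector, and let $\gamma$ be the density of $G$.
For $a\in\overline K$ and $T\in[0,\infty]$ put
\[
B_s:=x+sa+W_s,\qquad \sigma:=\inf\{s\ge0:B_s\notin K\},\qquad H_{a,T}(x):=\PP_x(\sigma>T).
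\]
For any exit time, the event of being larger than $\infty$ means the event of being infinite.
The function $H_{a,T}$ is increasing and vanishes off $K$.
A horizon $T$ is \emph{admissible} for the drift $a$ if $T$ is a positive integer, or if $T=\infty$ and $a\in K$.

\subsection{The Brownian harmonic function}
Let $\lambda_1$ be the principal Dirichlet eigenvalue of $K\cap\mathbb S^{d-1}$, and let $m_1>0$ be the corresponding eigenfunction with $\int m_1^2=1$.
Define the \emph{exponent} $p>0$ by $p(p+d-2)=\lambda_1$, and put
\[
u(x):=|x|^pm_1(x/|x|)\quad(x\in K),\qquad u(x):=0\quad(x\notin K).
\]
Then $u$ is continuous on $\RR^d$ and harmonic in $K$.
By domain monotonicity, $p\ge1$ and $p$ is bounded in terms of $d$ and $|e|$.
Integration in polar coordinates shows that the constant in \eqref{eq:conj} is
\begin{equation}\label{eq:kappa}
\kappa=1/\EE[u(G)^2].
\end{equation}
We use two known facts.
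\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item\label{U1} Every positive harmonic function in $K$ that tends to zero at each point of $\partial K$ is a multiple of $u$; see \cite{Anc12}.
\item\label{U2} There is $c_K>0$ such that $T^{p/2}H_{0,T}(x)\to c_Ku(x)$ as $T\to\infty$, for every $x$; see \cite{DeB87} and \cite[Corollary~1]{BS97}.
\end{enumerate}
By \ref{U2}, $u$ is increasing. In particular $u(y)\le|y|^pu(e)$ for all $y$.

\section{Random walks with vanishing drift}\label{s:walks}

Fix a cone $\cC$ and a starting point $x\in\cC$.
Let $X^{(k)}$, $k\ge1$, and $X$ be square integrable random vectors with positive definite covariance matrices $\Sigma_k$ and $\Sigma$.
Under $\PP^k_x$ (respectively $\PP_x$), the process $(S_n)_{n\ge0}$ is a random walk started at $x$ whose steps are distributed as $X^{(k)}$ (respectively $X$).
Its exit time is $\tau:=\inf\{n\ge0:S_n\notin\cC\}$.

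Let $u_k,p_k$ and $u,p$ be the harmonic functions and exponents of the normalised cones $K_k:=\Sigma_k^{-1/2}\cC$ and $K:=\Sigma^{-1/2}\cC$. We put
\[
h_k:=u_k\circ\Sigma_k^{-1/2},\qquad h:=u\circ\Sigma^{-1/2},\qquad
b_k:=\EE X^{(k)},\qquad a_k:=\Sigma_k^{-1/2}b_k .
\]
Moments are measured by the function
\[
\Theta_p(s):=s^2\int_1^{1+s}r^{\max(p,2)-3}\,dr .
\]
Our hypotheses are as follows.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W1} $X^{(k)}\to X$ in law, $\EE X=0$, $\Sigma_k\to\Sigma$, $b_k\to0$, and $b_k\in\overline\cC$ for all $k$.
\item\label{W2} The random variables $\Theta_{p_k}(|X^{(k)}|)$ are uniformly integrable.
\item\label{W3} Either $X^{(k)}\to X$ in total variation, or $\PP_x(S_n\in\partial\cC)=0$ for all $n$.
\end{enumerate}

\begin{remark}\label{rmk:hyp}
We have $\Theta_p(s)=s^2\log(1+s)$ for $p\le2$, while $\Theta_p(s)$ grows like $s^p$ for $p>2$.
Thus \ref{W2} is a uniform version of the moment condition in \cite{DW24}.
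Since $p_k\to p$ (Lemma~\ref{lem:Lambda}), it holds, after discarding finitely many $k$, whenever $\sup_k\EE|X^{(k)}|^s<\infty$ for some $s>\max(p,2)$.
For walks on $\ZZ^d$, convergence in law implies convergence in total variation, so \ref{W3} follows from \ref{W1}.
\end{remark}

\section{Main results}\label{s:results}

\subsection{Survival asymptotics}
In the next statement, $G/\sqrt{T}$ is read as $0$ when $T=\infty$.

\begin{thmx}[Survival with Vanishing Drift]\label{thm:A}
Suppose that \ref{W1}--\ref{W3} hold.
\begin{enumerate}
\item The limit $V(y):=\lim_{n}\EE_y[h(S_n);\tau>n]$ exists for every $y\in\cC$.
It satisfies $V(y)=\EE_y[V(S_1);\tau>1]$, and $V(y)/h(y)\to1$ as $\dist(y,\partial\cC)\to\infty$.
\item For every sequence of horizons $T_k\to\infty$, with $T_k$ admissible for $a_k$,
\[
\lim_{k\to\infty}\frac{\PP^k_x(\tau>T_k)}{\EE\big[u_k\big(a_k+G/\sqrt{T_k}\big)\big]}=\kappa V(x).
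\]
In particular, if $b_k\in\cC$ for all $k$, then
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\frac{\PP^k_x(\tau=\infty)}{h_k(b_k)}=\kappa V(x).
\end{equation}
\end{enumerate}
\end{thmx}

Nothing is assumed about the direction of $b_k$, or about the relative sizes of $b_k$ and $T_k$.
The function $V$ is the one introduced by Denisov and Wachtel, and for $X^{(k)}=X$ item~(2) reduces to their tail asymptotics \cite{DW15,DW19,DW24}.

The conjecture of \cite{HR26} concerns a cone with sufficiently regular boundary and walks on $\ZZ^d$ indexed by $t\in[0,t_0]$.
As $t\to0$, their step laws converge to a centred law with positive definite covariance $\Sigma$, their drifts are $b(t)=tm+o(t)$ with $m\in\cC$, and their covariances are $\Sigma+O(t)$.
The transition probabilities are twice differentiable at $t=0$, the killed walks are irreducible on $\cC\cap\ZZ^d$, and the moments of a sufficiently high order are bounded.
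The assertion is that \eqref{eq:conj} holds for each $x\in\cC\cap\ZZ^d$.
There, $V$ denotes the positive harmonic function of the limiting killed walk, which is unique up to a factor \cite{DRTW22}, normalised by $V\sim h$ along interior rays.

\begin{thmx}[The Hoang--Raschel Conjecture]\label{thm:B}
Suppose that \ref{W1}--\ref{W3} hold, that $V(x)>0$, and that $b_k\neq0$ with $b_k/|b_k|$ in a compact subset of $\cC$. Then
\[
\PP_x^k(\tau=\infty)\sim\kappa V(x)h(b_k)
\quad\text{if and only if}\quad (p_k-p)\log|b_k|\to0 .
\]
The last condition holds whenever $\|\Sigma_k-\Sigma\|\log|b_k|\to0$.
Consequently, the conjecture of Hoang and Raschel is true for every convex cone in every dimension, and bounded moments of any order $s>\max(p,2)$ suffice.
\end{thmx}

\begin{remark}\label{rmk:sharp}
If $p>2$, no moment of order smaller than $p$ is enough.
Take $2<s<p$ and a centred $\xi$ with identity covariance and finite moments of all orders below $s$, such that $\PP(\delta(x+\xi)\ge r)\ge cr^{-s}$ for large $r$.
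Consider the steps $b+\xi$ with $b=tm$, where $m\in\cC=K$.
By the H\'ajek--R\'enyi inequality,
\[
\PP\big(|\xi_1+\dots+\xi_n|\ge r+n\delta(b)\text{ for some }n\big)
\le\sum_{n\ge1}\frac{d}{(r+n\delta(b))^2}\le\frac d{r\delta(b)} .
\]
So a first step to depth $r=2d/\delta(b)$ is followed by survival with probability at least $1/2$.
Hence $\PP_x(\tau=\infty)\ge c't^s$, which is much larger than $h(b)=t^ph(m)$.
\end{remark}

\subsection{Conditional limit laws}
We now observe the walk at time $n_k$ and condition on survival up to a time $T_k\ge n_k$.
This two-time formulation is the one used in \cite{AFGNV} for open dynamical systems.
With $H^k$ denoting the Brownian survival function of $K_k$, define
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_k(y)&:=u_k\big(a_k+y/\sqrt{n_k}\big)\,H^k_{a_k,T_k-n_k}\big(n_ka_k+\sqrt{n_k}\,y\big),\\
\mu_k(dy)&:=\frac{\psi_k(y)\gamma(y)\,dy}{\EE[\psi_k(G)]}.
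\end{aligned}
\end{equation}

\begin{thmx}[Conditional Limit Theorem]\label{thm:C}
Suppose that \ref{W1}--\ref{W3} hold and that $V(x)>0$.
Let $n_k\to\infty$ be integers, let $T_k\ge n_k$ be admissible, and put $Y_k:=\Sigma_k^{-1/2}(S_{n_k}-n_kb_k)/\sqrt{n_k}$.
Then, for every $j\ge1$ and all bounded continuous functions $\Psi=\Psi(S_1,\dots,S_j)$ and $\Phi$,
\[
\EE^k_x\big[\Psi\,\Phi(Y_k)\,\big|\,\tau>T_k\big]
-\frac{\EE_x[\Psi\, V(S_j);\tau>j]}{V(x)}\,\mu_k(\Phi)\longrightarrow0 .
\]
\end{thmx}

Thus the first steps converge to the Doob transform of the centred walk, and they are asymptotically independent of $Y_k$.
If $T_k=n_k$, the density of $\mu_k$ is proportional to $u_k(\sqrt{n_k}\,a_k+y)\gamma(y)$.
If $T_k=\infty$, then by Section~\ref{ss:bridge} $\mu_k$ is the law of the displacement in unit time of the Doob $u_k$-transform of Brownian motion started at $\sqrt{n_k}\,a_k$.

\subsection{Uniform comparison with Brownian motion}
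Let $K$, $e$ and $p$ be as in Section~\ref{s:cones}, and put $q:=\max(p,2)$.
Let $\xi$ be centred, with identity covariance and $\EE\,\Theta_p(|\xi|)<\infty$.
Set $\omega(s):=s$ for $s\le1$ and $\omega(s):=s^{q-2}$ for $s>1$. For $r>0$ define
\begin{equation}\label{eq:w}
w(r):=\EE\big[|\xi|^2\omega(|\xi|/r)\big],\qquad
\vp(r):=\sum_{j\ge0}w(2^j)\min(1,2^j/r).
\end{equation}
By Lemma~\ref{lem:phi}, $\vp$ is finite and tends to $0$ at infinity.
Let $\vp_*\ge\vp$ be any finite function that tends to $0$ at infinity.

\begin{thmx}[Uniform Brownian Approximation]\label{thm:D}
There is a constant $C_*$, depending only on $d$, $|e|$ and $\vp_*$, with the following property.
For every $a\in\overline K$ with $|a|\le1$, every admissible $T$ and every $x\in K$, the exit time $\tau$ from $K$ of the walk with steps $a+\xi$ satisfies
\[
\big|\PP_x(\tau>T)-H_{a,T}(x)\big|\le C_*\,\vp(1+\delta(x))\,H_{a,T}(x+e).
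\]
\end{thmx}

For $\delta(x)\ge1$, Lemma~\ref{lem:growth} allows us to replace $H_{a,T}(x+e)$ by $H_{a,T}(x)$, so this is a bound on the relative error.
If $\EE|\xi|^{\max(p,3)}<\infty$, then $w(r)=O(1/r)$ and $\vp(r)=O(r^{-1}\log r)$.

\section{Examples}\label{s:examples}

In each example we assume \ref{W1}--\ref{W3}, $b_k\in\cC$ and $V(x)>0$.

\subsection{The quarter plane}
Let $\cC=(0,\infty)^2$.
If the coordinates of $X$ have standard deviations $\sigma_1,\sigma_2$ and correlation $-\cos\theta$, with $0<\theta<\pi$, then
\[
p=\frac\pi\theta,\qquad
h(y)=\sqrt{\frac2\theta}\;\operatorname{Im}\left[\left(\frac{y_1/\sigma_1+\exp(i\theta)\,y_2/\sigma_2}{\sin\theta}\right)^{p}\right],
\]
and likewise for $h_k$.
Formula \eqref{eq:main} extends \cite[Theorem~1]{HR26} to unbounded and non-lattice steps, and to drifts whose two coordinates vanish at different speeds.

As a check on the constant, consider the nearest-neighbour walk that moves by $\pm1$ in coordinate $i$ with probability $1/4\pm b_i/2$.
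By the gambler's ruin formula its survival probability is
\[
\prod_{i=1}^2\left(1-\Big(\frac{1-2b_i}{1+2b_i}\Big)^{x_i}\right)\sim16\,x_1x_2b_1b_2 .
\]
This agrees with \eqref{eq:conj}, because here $\kappa=\pi/4$ and $V(y)=h(y)=8y_1y_2/\sqrt\pi$ at lattice points.

\subsection{Ordered random walks}
Let $\cC=\{y_1<\dots<y_d\}$, and suppose that the coordinates of $X^{(k)}$ are independent with unit variance.
On $\cC$, the function $h$ is a multiple of $D(y):=\prod_{i<j}(y_j-y_i)$.
Let $V_D$ be the multiple of $V$ that is asymptotic to $D$.
Mehta's integral gives $\EE[D(G)^2;G\in\cC]=\prod_{j<d}j!$.
By \eqref{eq:kappa} and \eqref{eq:main}, the probability that the $d$ walks keep their order forever is asymptotic to
\[
\frac{V_D(x)\,D(b_k)}{1!\,2!\cdots(d-1)!}.
\]
The gaps between the $d$ drifts may be of entirely different orders.

\subsection{Parallel queues in heavy traffic}
Let $\cC=(0,\infty)^d$, and consider the coordinatewise Lindley recursion $Q_{n+1}=(Q_n-X^{(k)}_{n+1})^+$.
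Its stationary law is that of the coordinatewise maximum of $S_0-S_n$ over $n\ge0$.
The stationary probability that the $i$th waiting time is below $x_i$ for every $i$ therefore equals $\PP_x^k(\tau=\infty)$, and is asymptotic to $\kappa V(x)h_k(b_k)$.

\section{Estimates for the Brownian survival function}\label{s:BM}

From now on, $c$ and $C$ denote positive constants that depend only on $d$ and $|e|$, unless stated otherwise.
Fix $a\in\overline K$ and an admissible $T$, and put
\[
H(t,x):=H_{a,(T-t)^+}(x),\qquad t\in\RR,\ x\in\RR^d .
\]
This function is nondecreasing in $t$ and increasing in $x$, and it equals $\ind_K(x)$ for $t\ge T$.
By the Markov property,
\begin{equation}\label{eq:markov}
H(t,x)\ge\EE_x[H(t+s,B_s);\sigma>s],\quad\text{with equality if }t+s\le T .
\end{equation}

\subsection{Preliminaries}\label{ss:bridge}
Let $\Lambda(x,z)$ be the probability that the Brownian bridge of duration one from $x$ to $z$ stays in $K$.
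It is symmetric, and it is positive exactly when $x,z\in K$.
If $B$ starts at $x$ and has drift $z$, then $s\mapsto(1-s)B_{s/(1-s)}$ is such a bridge.
Since $K$ is a cone, this classical time change and Brownian scaling give
\begin{equation}\label{eq:bridge}
\Lambda(x,z)=H_{z,\infty}(x)\quad(z\in K),\qquad \Lambda(\lambda x,z)=\Lambda(x,\lambda z)\quad(\lambda>0).
\end{equation}
The first identity is the heat kernel formula of \cite[Theorem~C]{GR14}.
By the second, the bridge of duration $t$ from $x$ to $y$ stays in $K$ with probability $\Lambda(x,y/t)$.
Since $u$ has polynomial growth, $u(z+W_s)$ stopped on $\partial K$ is a martingale. Hence
\begin{equation}\label{eq:uinv}
u(z)=\int\Lambda(y,z)\,u(y)\,\gamma(y-z)\,dy .
\end{equation}

We also need a simple lower bound. If $0<r\le8\delta(x)$, then
\begin{equation}\label{eq:tube}
\PP_x\big(\sigma>r^2,\ B_{r^2}\succeq x+re\big)\ge c .
\end{equation}
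Indeed, by \eqref{eq:order} this event occurs whenever $|W_s-2se/r|<r/8$ for all $s\le r^2$.
The probability of the latter is positive and, by scaling, does not depend on $r$.

\subsection{Growth and regularity}

\begin{lemma}\label{lem:growth}
For all $t\in\RR$, $s\ge0$, $x\in K$ and $y\in\RR^d$,
\[
H(t+s,x+sa+y)\le C\Big(1+\frac{|y|+\sqrt s}{\delta(x)}\Big)^pH(t,x).
\]
Moreover, $u(x+y)\le C(1+|y|/\delta(x))^pu(x)$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon\le1$ and $z=\varepsilon e$.
By \eqref{eq:tube} with $r=1$ and drift $z$, we have $\Lambda((m+1)e,z)\le C\Lambda(me,z)$ for all integers $m\ge1$.
As $\Lambda(\cdot,z)$ is increasing, it follows that $\Lambda(y,z)\le C^{|y|}\Lambda(e,z)$ for all $y$.
Inserting this and $u(y)\le|y|^pu(e)$ into \eqref{eq:uinv} gives $\varepsilon^pu(e)\le C\Lambda(e,z)u(e)$. Therefore
\begin{equation}\label{eq:entrance}
\PP\big(z+W_v\in K\text{ for }v\le1,\ W_1\succeq e\big)
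=\int_{y\succeq z+e}\Lambda(y,z)\gamma(y-z)\,dy\ge c\,\varepsilon^p .
\end{equation}

Now take $x,y,s$ as in the statement, and put $R:=\delta(x)+|y|+\sqrt s$ and $\varepsilon:=\delta(x)/(|e|R)$.
Then $\varepsilon\le1$ and $x\succeq\varepsilon Re$.
By \eqref{eq:entrance} and scaling, with probability at least $c\varepsilon^p$ the path $\varepsilon Re+W$ stays in $K$ up to time $R^2$ and $W_{R^2}\succeq Re$.
Because $a\in\overline K$, on this event $\sigma>R^2$ and $B_{R^2}\succeq x+sa+y$.
By \eqref{eq:markov} and monotonicity,
\[
H(t,x)\ge c\varepsilon^pH(t+R^2,x+sa+y)\ge c\varepsilon^pH(t+s,x+sa+y).
\]
This is the first claim. The second follows from it and \ref{U2}.
\end{proof}

Let $v$ and $F$ be locally bounded Borel functions on $\RR\times K$.
We say that $v$ \emph{has source} $F$ if, from every starting point $(t,x)\in\RR\times K$, the process
\[
v(t+s,B_s)+\int_0^sF(t+s',B_{s'})\,ds'
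\]
is a martingale when stopped on leaving any relatively compact open subset of $\RR\times K$.
By the strong Markov property, $H$ has source $0$.
This remains true across the time $T$, because no killing occurs inside $K$.
For $0<r\le\delta(x)/2$, define the slanted cylinder
\[
Q_r(t,x):=\{(t+s,x+sa+y):0\le s\le r^2,\ |y|\le r\}.
\]
All its points have depth at least $\delta(x)/2$.
Below, $\nabla^i$ denotes spatial derivatives of order $i$.

\begin{lemma}\label{lem:reg}
Let $j\le4$, and let $v$ have a source $F$ that is smooth in the space variable.
Suppose that $|v|\le M$ and $|\nabla^iF|\le Mr^{-2-i}$ on $Q_r(t,x)$ for $0\le i\le j$.
Then $|\nabla^iv(t,x+y)|\le CMr^{-i}$ for $|y|\le r/2$ and $0\le i\le j$. In particular,
\begin{equation}\label{eq:gradH}
|\nabla^iH(t,x)|\le C\,\delta(x)^{-i}H(t,x),\qquad x\in K,\ 0\le i\le4 .
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(s,y)$ the drift disappears.
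Let $\chi(y)$ be a smooth cutoff supported in $\{|y|<r\}$, equal to $1$ for $|y|\le3r/4$, with $|\nabla^i\chi|\le Cr^{-i}$. Put
\[
v_1(s,y):=\int_s^{r^2}\EE\big[(\chi F)(s',y+W_{s'-s})\big]\,ds' .
\]
Differentiating under the integral gives $|\nabla^iv_1|\le CMr^{-i}$.
On $[0,r^2]\times\{|y|\le3r/4\}$ the difference $v-v_1$ is bounded by $CM$ and has source $0$.
It is therefore the Poisson integral of its boundary values, and it solves the backward heat equation.
The interior derivative estimates for the heat equation \cite[Section~2.3.3]{Evans} give the claim.
For \eqref{eq:gradH}, take $r=\delta(x)/2$ and note that $H\le CH(t,x)$ on $Q_r(t,x)$ by Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Time spent at a given depth}

\begin{lemma}\label{lem:occ}
Let $L_r:=\{y:r/8\le\delta(y)\le r\}$. For all $r>0$, $t<T$ and $x\in K$,
\[
\EE_x\Big[\int_0^{T-t}\ind_{L_r}(B_s)\,ds;\ \sigma>T-t\Big]
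\le Cr^2\min\Big(1,\frac r{\delta(x)}\Big)H(t,x).
\]
\end{lemma}

\begin{proof}
We first show that for every $y\in L_r$ and every $\theta\in[0,\infty]$,
\begin{equation}\label{eq:escape}
\PP_y\big(\sigma>\theta,\ \delta(B_v)>r\text{ for }r^2\le v\le\theta\big)\ge c\,\PP_y(\sigma>\theta).
\end{equation}
By \eqref{eq:tube}, with probability at least $c$ we have $\sigma>r^2$ and $B_{r^2}\succeq y+re$.
Independently, with probability $\PP_y(\sigma>\theta)$, the path $y+B_{r^2+v}-B_{r^2}$ stays in $K$ for $v\le\theta$.
If both events occur, then $B_{r^2+v}\in K+re$ for $v\le\theta$.
Points of $K+re$ have depth larger than $r$, so \eqref{eq:escape} follows.

Now put $\theta:=T-t$. For $0\le s<\theta$ let
\[
A_s:=\big\{\sigma>\theta,\ B_s\in L_r,\ \delta(B_v)>r\text{ for }s+r^2\le v\le\theta\big\}.
\]
The Markov property and \eqref{eq:escape} give $\PP_x(A_s)\ge c\,\PP_x(B_s\in L_r,\ \sigma>\theta)$.
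For any given path, the set of $s$ for which $A_s$ occurs has diameter at most $r^2$.
This set is empty unless the path survives up to time $\theta$ and its translate by $-re$ does not.
Integrating over $s$, we find that the expectation in the lemma is at most
\[
Cr^2\big(H(t,x)-H(t,x-re)\big).
\]
The difference is always at most $H(t,x)$.
If $\delta(x)\ge2r|e|$, then \eqref{eq:gradH} and monotonicity bound it by $CrH(t,x)/\delta(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{s:proofD}

In this section $|a|\le1$, the walk has steps $a+\xi$, and $\tau$ is its exit time from $K$.
We write $\PP_{\ell,x}$ when the walk starts from $x$ at time $\ell$.
The constants $c,C$ do not depend on the law of $\xi$, whereas $C_*$ may also depend on $\vp_*$. Put
\[
\beta(r):=w(r)/r^2,\qquad\rho(x):=1+\delta(x),\qquad H^+(t,x):=H(t,x+e).
\]

\subsection{Preliminaries}
The functions $w$, $\beta$ and $\vp$ are nonincreasing, and $r\vp(r)$ is nondecreasing. Moreover,
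\begin{equation}\label{eq:wprop}
w(r)\le Cw(2r)\quad(r>0),\qquad \frac1{2r}\le w(r)\le2\vp(r)\quad(r\ge1).
\end{equation}
The first bound holds because $\omega(2s)\le2^q\omega(s)$, and the second because $\EE[|\xi|^2;|\xi|>1/2]\ge1$.
For the third, keep only the term of \eqref{eq:w} with $2^j\le r<2^{j+1}$.

\begin{lemma}\label{lem:phi}
For $L\ge2$ and $r\ge1$,
\[
\vp(r)\le C\,\EE\big[\Theta_p(|\xi|);|\xi|>L\big]+C_L\,r^{-1}\log(2r),
\]
where $C_L$ depends only on $d$, $|e|$ and $L$.
\end{lemma}

\begin{proof}
We have $\vp(r)=\EE\big[|\xi|^2\sum_j\omega(2^{-j}|\xi|)\min(1,2^j/r)\big]$. For $s\ge2$,
\[
\sum_{j\ge0}\omega(2^{-j}s)\le2+\sum_{j\ge0:\,2^j<s}(2^{-j}s)^{q-2}\le C\int_1^{1+s}v^{q-3}\,dv .
\]
This bounds the contribution of $\{|\xi|>L\}$.
For $s\le L$ we have $\omega(2^{-j}s)\le C_L2^{-j}$, and $\sum_j\min(2^{-j},1/r)\le Cr^{-1}\log(2r)$.
\end{proof}

\subsection{The error in one step}
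The following lemma is a form of Lindeberg's replacement argument.

\begin{lemma}\label{lem:step}
Let $1\le r\le\delta(x)$. Let $f:\RR^d\to\RR$ be a Borel function with
\[
|f(x+a+y)|\le M(1+|y|/r)^q\qquad\text{for all }y\in\RR^d .
\]
Suppose that $f$ is $C^3$ on the ball of radius $r$ about $x+a$, and that $|\nabla^if|\le Mr^{-i}$ there for $i\le3$. Then
\[
\big|\EE f(x+a+\xi)-\EE_x[f(B_1);\sigma>1]\big|\le CM\beta(r).
\]
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of degree two of $y\mapsto f(x+a+y)$ at $0$.
Considering $|y|<r$ and $|y|\ge r$ separately, we get
\[
|f(x+a+y)-P(y)|\le CM(|y|/r)^2\,\omega(|y|/r).
\]
Now $\EE P(\xi)=\EE P(G)$, and $\EE[|G|^2\omega(|G|/r)]\le C/r\le Cw(r)$. Hence
\[
|\EE f(x+a+\xi)-\EE_xf(B_1)|\le CM\beta(r).
\]
Finally, $\sigma\le1$ forces $\max_{s\le1}|W_s|\ge r$.
By the Gaussian tail bound, $\EE_x[|f(B_1)|;\sigma\le1]\le CMr^{-3}\le CM\beta(r)$.
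\end{proof}

\begin{lemma}\label{lem:errH}
For all integers $m<T$ and all $x\in K$,
\[
\big|\EE H(m+1,x+a+\xi)-H(m,x)\big|\le CH^+(m,x)\,\beta(\rho(x)).
\]
\end{lemma}

\begin{proof}
If $\delta(x)\ge4$, apply Lemma~\ref{lem:step} to $f=H(m+1,\cdot)$ with $r=\delta(x)/4$ and $M=CH(m,x)$.
Its hypotheses hold by Lemma~\ref{lem:growth} and \eqref{eq:gradH}.
The claim then follows from \eqref{eq:markov} and \eqref{eq:wprop}.

If $\delta(x)<4$, we bound the two terms separately.
Lemma~\ref{lem:growth} at the point $x+e$ shows that each is at most $CH^+(m,x)\,\EE(1+|\xi|)^p$.
Since $\rho(x)\le5$, we have $\EE(1+|\xi|)^p\le Cw(1)\le C\beta(\rho(x))$.
\end{proof}

\subsection{Summing the errors}

\begin{proposition}\label{prop:green}
For all integers $0\le\ell<T$ and all $x\in K$,
\[
\sum_{\ell\le m<T}\EE_{\ell,x}\big[H^+(m,S_m)\beta(\rho(S_m));\tau>m\big]\le C_*\,\vp(\rho(x))\,H^+(\ell,x).
\]
\end{proposition}

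\begin{proof}
Since $\delta$ is $1$-Lipschitz, mollification gives smooth functions $\chi_j:\RR^d\to[0,1]$, $j\ge0$, that equal $1$ on $\{2^j\le\delta\le2^{j+1}\}$, are supported in $L_{2^{j+2}}$, and satisfy $|\nabla^i\chi_j|\le C2^{-ij}$ for $i\le3$.
Put $g:=\sum_j\beta(2^j)\chi_j$. By \eqref{eq:wprop},
\begin{equation}\label{eq:g}
g(y)\ge\beta(\delta(y)),\qquad|\nabla^ig(y)|\le C\beta(\delta(y))\,\delta(y)^{-i}
\qquad(\delta(y)\ge1,\ i\le3).
\end{equation}
Define the potential
\[
U(t,x):=\EE_x\int_0^{\sigma\wedge(T-t)^+}H(t+s,B_s)\,g(B_s)\,ds .
\]
For $t<T$, the Markov property gives $U(t,x)=\EE_x[\int_0^{T-t}g(B_s)\,ds;\sigma>T-t]$.
Applying Lemma~\ref{lem:occ} to each $\chi_j$, we obtain
\begin{equation}\label{eq:U}
0\le U(t,x)\le C\vp(\delta(x))H(t,x),\qquad x\in K.
\end{equation}
By the strong Markov property, $U$ has source $F=Hg\ind_{\{t<T\}}$.

Let $R\ge8|e|$, let $m<T$ be an integer, and let $\delta(z)\ge R$.
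On the cylinder $Q_{\delta(z)/2}(m+1,z+a)$ the depth is at least $\delta(z)/2$, and $H\le CH(m,z)$ by Lemma~\ref{lem:growth}.
So \eqref{eq:gradH} and \eqref{eq:wprop}--\eqref{eq:U} show that, on this cylinder,
\[
U\le C\vp(R)H(m,z),\qquad|\nabla^iF|\le C\vp(R)H(m,z)\,\delta(z)^{-2-i}\quad(i\le3).
\]
Consider the function $f:=U(m+1,\cdot)\ind_{\{\delta\ge R/2\}}$.
It coincides with $U(m+1,\cdot)$ on the ball of radius $\delta(z)/4$ about $z+a$, where its derivatives are controlled by Lemma~\ref{lem:reg}.
By \eqref{eq:U}, we also have $f\le C\vp(R)H(m+1,\cdot)$ everywhere.
Hence Lemma~\ref{lem:step} applies with $r=\delta(z)/4$ and $M=C\vp(R)H(m,z)$, and gives
\begin{equation}\label{eq:super1}
\EE f(z+a+\xi)\le\EE_z[U(m+1,B_1);\sigma>1]+C_1\vp(R)H(m,z)\beta(\delta(z)).
\end{equation}

Next, on the event $\{\max_{s\le1}|W_s|\le1\}$ we have $B_s\succeq z-e$ and $1\le\delta(B_s)\le2\delta(z)$ for $s\le1$.
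Also $H(m,z-e)\ge cH(m,z)$ by Lemma~\ref{lem:growth}. Therefore
\begin{equation}\label{eq:super2}
\begin{aligned}
U(m,z)-\EE_z[U(m+1,B_1);\sigma>1]&=\EE_z\int_0^{\sigma\wedge1}H(m+s,B_s)g(B_s)\,ds\\
&\ge c_1H(m,z)\beta(\delta(z)).
\end{aligned}
\end{equation}
The constants $C_1$ and $c_1$ do not depend on $R$.
Fix $R$ so large that $C_1\vp_*(R)\le c_1/2$.

Put $Z_m:=S_m+Re$. On $\{\tau>m\}$ we have $\delta(Z_m)\ge R$, and on $\{\tau>m+1\}$ we have $U(m+1,Z_{m+1})=f(Z_{m+1})$.
By \eqref{eq:super1} and \eqref{eq:super2},
\begin{multline*}
\frac{c_1}2\,\EE_{\ell,x}\big[H(m,Z_m)\beta(\delta(Z_m));\tau>m\big]\\
\le\EE_{\ell,x}[U(m,Z_m);\tau>m]-\EE_{\ell,x}[U(m+1,Z_{m+1});\tau>m+1].
\end{multline*}
The sum of the right-hand sides over $m$ is at most $U(\ell,x+Re)$.
By \eqref{eq:U} and Lemma~\ref{lem:growth}, this is at most $C_*\vp(\rho(x))H^+(\ell,x)$.
On the left-hand side, $H(m,Z_m)\ge H^+(m,S_m)$ and $\delta(Z_m)\le R|e|\rho(S_m)$.
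The claim now follows from \eqref{eq:wprop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Since $H$ vanishes off $K$, we have
\[
H(m+1,S_{m+1})\ind_{\{\tau>m+1\}}=H(m+1,S_{m+1})\ind_{\{\tau>m\}}.
\]
We telescope and use Lemma~\ref{lem:errH} and Proposition~\ref{prop:green}. For every integer $N$ with $\ell\le N\le T$, this gives
\begin{equation}\label{eq:tele}
\big|\EE_{\ell,x}[H(N,S_N);\tau>N]-H(\ell,x)\big|\le C_*\vp(\rho(x))H^+(\ell,x).
\end{equation}
If $T<\infty$, take $\ell=0$ and $N=T$.
If $T=\infty$, then $\delta(a)>0$, so $\delta(S_N)\to\infty$ almost surely. Moreover,
\[
H_{a,\infty}(y)\ge\PP\big(|W_s|<\delta(y)+s\delta(a)\text{ for all }s\big)\longrightarrow1\qquad\text{as }\delta(y)\to\infty .
\]
Hence $H(N,S_N)\to1$ almost surely, and we let $N\to\infty$ in \eqref{eq:tele}.
\end{proof}

A walk started at $x+e$ survives whenever its translate started at $x$ does.
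So \eqref{eq:tele} at the point $x+e$ and Lemma~\ref{lem:growth} also give
\begin{equation}\label{eq:mass}
\EE_{\ell,x}[H^+(N,S_N);\tau>N]\le C_*H^+(\ell,x).
\end{equation}

\subsection{A version with an observable}
Let $n$ be an integer with $16\le n\le T$.
Let $\Phi:\RR^d\to\RR$ be smooth, with $|\nabla^i\Phi|\le1$ for $0\le i\le5$, and put $\Phi_n(t,y):=\Phi((y-ta)/\sqrt n)$. Define
\begin{equation}\label{eq:J}
J(t,x):=\begin{cases}
\Phi_n(t,x)H(t,x),&t\ge n,\\
\EE_x[J(n,B_{n-t});\sigma>n-t],&t<n.
\end{cases}
\end{equation}
Then $|J|\le H$, and $J=H$ if $\Phi=1$.

\begin{proposition}\label{prop:obs}
For all integers $0\le\ell<n$ and all $x\in K$,
\[
\big|\EE_{\ell,x}[\Phi_n(n,S_n);\tau>T]-J(\ell,x)\big|\le C_*\big(\vp(\rho(x))+\vp(\sqrt n)\big)H^+(\ell,x).
\]
\end{proposition}

\begin{proof}
By the Markov property before time $n$ and It\^o's formula after it, $J$ has source
\[
F=-\big(\tfrac12H\Delta\Phi_n+\nabla\Phi_n\cdot\nabla H\big)\ind_{\{t>n\}}.
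\]
By \eqref{eq:gradH}, $|\nabla^iF(t,y)|\le CH(t,y)\min(\delta(y),\sqrt n)^{-2-i}$ for $i\le3$.
Let $m<n$ and $\delta(y)\ge4$, and put $r:=\min(\delta(y),\sqrt n)/4$.
We apply Lemma~\ref{lem:reg} on $Q_{2r}(m+1,y+a)$, and then Lemma~\ref{lem:step}, both with $M=CH(m,y)$. This yields
\[
\big|\EE J(m+1,y+a+\xi)-J(m,y)\big|\le CH^+(m,y)\big(\beta(\rho(y))+\beta(\sqrt n)\big).
\]
The same bound holds for $0<\delta(y)<4$, by $|J|\le H$ and the second part of the proof of Lemma~\ref{lem:errH}.

Now telescope as in the proof of Theorem~\ref{thm:D}, using $J(m,S_m)$ for $m\le n$ and $\Phi_n(n,S_n)H(m,S_m)$ for $m\ge n$.
The errors for $m\ge n$ are bounded by Lemma~\ref{lem:errH}.
Proposition~\ref{prop:green} controls the sum of all the terms containing $\beta(\rho(S_m))$.
By \eqref{eq:mass}, the remaining terms sum to at most $C_*n\beta(\sqrt n)H^+(\ell,x)$.
Finally, $n\beta(\sqrt n)=w(\sqrt n)\le2\vp(\sqrt n)$.
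\end{proof}

\section{The Brownian small-drift limit}\label{s:limit}

We return to the setting of Section~\ref{s:walks} and assume \ref{W1}.
We have $K_k=M_kK$, where $M_k:=\Sigma_k^{-1/2}\Sigma^{1/2}$ tends to the identity.
Objects associated with $K_k$ carry an index $k$, and $\delta_k\to\delta$ locally uniformly.
Fix $e$ with $\delta(e)\ge2$.
After discarding finitely many $k$, we have $\delta_k(e)\ge1$ and $|a_k|\le1$.
The constants $c,C$ of the previous sections can then be taken independent of $k$.

\begin{lemma}\label{lem:Lambda}
We have $p_k\to p$, and $u_k\to u$ locally uniformly on $\RR^d$.
If $y_k\to y$ in $\RR^d$, and if $z_k\in K_k$ tends to $0$, then
\begin{equation}\label{eq:Lambdalim}
\Lambda_k(y_k,z_k)/u_k(z_k)\longrightarrow\kappa\,u(y).
\end{equation}
Furthermore, $\Lambda_k(y,z)\le C(1+|y|)^{p_k}u_k(z)$ for all $y,z\in\RR^d$.
\end{lemma}

\begin{proof}
We may assume that $|z_k|\le1$. Put $F_k:=\Lambda_k(\cdot,z_k)/\Lambda_k(e,z_k)$.
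By \eqref{eq:bridge}, Lemma~\ref{lem:growth} and \eqref{eq:gradH}, in $K_k$ we have
\[
F_k(y)\le C(1+|y|)^{p_k},\qquad|\nabla^iF_k|\le C\delta_k^{-i}F_k\quad(i\le3),\qquad\tfrac12\Delta F_k+z_k\cdot\nabla F_k=0 .
\]
The cone $K_k$ lies in a half-space whose boundary is at distance $\delta_k(y)$ from a given $y\in K_k$.
Hence Brownian motion with drift $z_k$ satisfies $\PP_y(\sigma>1)\le C\delta_k(y)$.
By the Cauchy--Schwarz inequality,
\[
F_k(y)=\EE_y[F_k(B_1);\sigma>1]\le C(1+|y|)^{p_k}\delta_k(y)^{1/2}.
\]
These bounds show that $(F_k)$ is precompact for locally uniform convergence on $\RR^d$.
Every limit point is nonnegative, harmonic in $K$, zero off $K$, and equal to $1$ at $e$.
By \ref{U1}, $F_k\to u/u(e)$.

The functions $u_k/u_k(e)$ satisfy the same bounds with $z_k=0$, so they also converge to $u/u(e)$.
The $L^2$ normalisation on the sphere then gives $u_k(e)\to u(e)$.
Hence $u_k\to u$, and $2^{p_k}=u_k(2e)/u_k(e)\to2^p$.
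By \eqref{eq:uinv}, dominated convergence and \eqref{eq:kappa},
\[
\frac{u_k(z_k)}{\Lambda_k(e,z_k)}=\int F_k(y)u_k(y)\gamma(y-z_k)\,dy\longrightarrow\frac1{\kappa\,u(e)} .
\]
This proves \eqref{eq:Lambdalim}.

For the last claim we may assume that $z\in K_k$.
Note that $u_k(e)\ge\max_{|y|=1}u_k(y)\ge c$.
If $|z|\le1$, restricting \eqref{eq:uinv} to $y\succeq e$ gives $\Lambda_k(e,z)\le Cu_k(z)$, and Lemma~\ref{lem:growth} gives the claim.
If $|z|>1$, use $\Lambda_k(y,z)=\Lambda_k(|z|y,z/|z|)$ and the homogeneity of $u_k$.
\end{proof}

Let $n_k\to\infty$ be integers and let $T_k\ge n_k$ be admissible.
Let $H_k(t,y)$ and $J_k(t,y)$ be the functions $H$ and $J$ associated with $K_k$, $a_k$, $T_k$, $n_k$ and a fixed $\Phi$ as in \eqref{eq:J}.
With $\psi_k$ as in \eqref{eq:psi}, put
\[
\mathcal N_k:=\kappa\,\EE[\psi_k(G)].
\]
The function $\psi_k$ is increasing, and $\psi_k(e)>0$.
Lemma~\ref{lem:growth}, applied to each of its two factors, gives $\psi_k(v)\le C(1+|v|)^{2p_k}\psi_k(e)$.
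Also $\EE[\psi_k(G)]\ge c\,\psi_k(e)$. Hence
\begin{equation}\label{eq:psibound}
\psi_k(v)\le C(1+|v|)^{2p_k}\mathcal N_k .
\end{equation}

\begin{lemma}\label{lem:Jlim}
Fix $\ell\ge0$. Locally uniformly in $y\in\RR^d$,
\[
J_k(\ell,y)/\mathcal N_k-u(y)\mu_k(\Phi)\to0\qquad\text{and}\qquad H_k(\ell,y)/\mathcal N_k\to u(y).
\]
\end{lemma}

\begin{proof}
Let $y_k\to y$, and write $n=n_k$ and $a=a_k$.
In \eqref{eq:J}, condition on the endpoint $B_{n-\ell}=na+\sqrt n\,v$.
Here $v$ has the Gaussian density $\gamma_k$ with mean $(y_k-\ell a)/\sqrt n$ and covariance $(1-\ell/n)I$.
By \eqref{eq:bridge},
\[
J_k(\ell,y_k)=\int\Lambda_k\Big(\frac{n\,y_k}{n-\ell},\,a+\frac v{\sqrt n}\Big)H_k(n,na+\sqrt n\,v)\,\Phi(v)\gamma_k(v)\,dv .
\]
Write the first factor as $R_k(v)\,u_k(a+v/\sqrt n)$, with $R_k(v):=\kappa u(y)$ when $a+v/\sqrt n\notin K_k$. Then
\[
\frac{J_k(\ell,y_k)}{\mathcal N_k}-u(y)\mu_k(\Phi)
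=\int\big(R_k(v)\gamma_k(v)-\kappa u(y)\gamma(v)\big)\frac{\psi_k(v)}{\mathcal N_k}\,\Phi(v)\,dv .
\]
By Lemma~\ref{lem:Lambda}, the functions $R_k$ are uniformly bounded and converge pointwise to $\kappa u(y)$.
Moreover, $\gamma_k\to\gamma$ pointwise, and $\gamma_k(v)\le C\exp(-|v|^2/4)$ for large $k$.
In view of \eqref{eq:psibound}, the integral tends to zero by dominated convergence.
The second claim is the case $\Phi=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C}}\label{s:proofABC}

We write $\tilde S_n$ for the normalised walk, that is, $\Sigma_k^{-1/2}S_n$ under $\PP^k$ and $\Sigma^{-1/2}S_n$ under $\PP$.
By \ref{W2} and Fatou's lemma, $\EE\,\Theta_p(|X|)<\infty$.
Let $\vp_k$ and $\vp$ be the functions \eqref{eq:w} of the centred and normalised steps, and put
\[
\vp_*:=\max\big(\vp,\ \sup\nolimits_k\vp_k\big).
\]
Since $\Theta_{p_k}(2s)\le C\Theta_{p_k}(s)$, condition \ref{W2} is preserved by centring and normalising.
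By Lemma~\ref{lem:phi}, $\vp_*$ is therefore finite and tends to $0$ at infinity.
It is also continuous, since $\vp_*(r)$ is nonincreasing and $r\vp_*(r)$ is nondecreasing.
The results of Section~\ref{s:proofD} thus hold for all our walks with one constant $C_*$.

\subsection{Proof of Theorem \ref{thm:A}(1)}
We apply Section~\ref{s:proofD} to the limiting walk, with $a=0$ and $T\to\infty$.
By \ref{U2}, $T^{p/2}H(m,\cdot)\to c_Ku$ pointwise for each $m$.
By Lemma~\ref{lem:growth}, this convergence is dominated by a multiple of $(1+|\cdot|)^p$.
So Lemma~\ref{lem:errH} gives
\begin{equation}\label{eq:erru}
|\EE u(z+\xi)-u(z)|\le Cu(z+e)\beta(\rho(z)),\qquad z\in K,
\end{equation}
where $\xi=\Sigma^{-1/2}X$.
Let $y\in\cC$ and $z=\Sigma^{-1/2}y$.
By Fatou's lemma, Proposition~\ref{prop:green} and \eqref{eq:mass} give
\begin{align}
\sum_{m\ge0}\EE_y\big[u(\tilde S_m+e)\beta(\rho(\tilde S_m));\tau>m\big]&\le C_*\vp(\rho(z))\,u(z+e),\label{eq:greenu}\\
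\sup_{m\ge0}\EE_y\big[u(\tilde S_m+e);\tau>m\big]&\le C_*u(z+e).\label{eq:massu}
\end{align}
By \eqref{eq:erru} and \eqref{eq:greenu}, the sequence $V_n(y):=\EE_y[h(S_n);\tau>n]$ has absolutely summable increments. It therefore has a limit $V(y)$, and
\begin{equation}\label{eq:Vn}
|V_n(y)-h(y)|\le C_*\vp(\rho(z))\,u(z+e)\qquad\text{for all }n .
\end{equation}
Dominated convergence in $V_{n+1}(y)=\EE_y[V_n(S_1);\tau>1]$ shows that $V$ is harmonic.
For $\delta(z)\ge1$ we have $u(z+e)\le Cu(z)=Ch(y)$, so \eqref{eq:Vn} gives $V/h\to1$.
This proves item~(1). \qed

\medskip
We shall also need the fact that
\begin{equation}\label{eq:eta}
\eta_\ell:=\EE_x\big[\vp_*(\rho(\tilde S_\ell))\,u(\tilde S_\ell+e);\tau>\ell\big]\longrightarrow0\qquad(\ell\to\infty).
\end{equation}
To see this, fix $L\ge1$.
The contribution of $\{\rho(\tilde S_\ell)\le L\}$ tends to zero by \eqref{eq:greenu}, because $\beta(\rho(\tilde S_\ell))\ge\beta(L)>0$ on this event.
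By \eqref{eq:massu}, the rest is at most a constant times $\vp_*(L)$, uniformly in $\ell$.
Now let $L\to\infty$.

\subsection{The main limit}

\begin{proposition}\label{prop:main}
Let $n_k\to\infty$ be integers, let $T_k\ge n_k$ be admissible, and let $\Phi$ be as in \eqref{eq:J}.
Let $\Psi=\Psi(S_1,\dots,S_j)$ be continuous with $|\Psi|\le1$. Then, with $Y_k$ as in Theorem~\ref{thm:C},
\[
\frac{\EE_x^k[\Psi\,\Phi(Y_k);\tau>T_k]}{\mathcal N_k}-\mu_k(\Phi)\,\EE_x[\Psi\,V(S_j);\tau>j]\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Fix $\ell\ge j$. For large $k$, the Markov property at time $\ell$ and Proposition~\ref{prop:obs} give
\begin{multline}\label{eq:split}
\big|\EE_x^k[\Psi\,\Phi(Y_k);\tau>T_k]-\EE_x^k[\Psi\,J_k(\ell,\tilde S_\ell);\tau>\ell]\big|\\
\le C_*\,\EE_x^k\Big[\big(\vp_*(\rho_k(\tilde S_\ell))+\vp_*(\sqrt{n_k})\big)H_k(\ell,\tilde S_\ell+e);\tau>\ell\Big].
\end{multline}
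By \ref{W3}, the first $\ell$ steps can be coupled so that both $(S_1,\dots,S_\ell)$ and $\ind_{\{\tau>\ell\}}$ converge in probability to their counterparts for the limiting walk.
One uses a maximal coupling in the first case of \ref{W3}, and Skorokhod's representation in the second.

By Lemmas~\ref{lem:growth} and~\ref{lem:Jlim}, the functions $|J_k(\ell,y)|/\mathcal N_k$ and $H_k(\ell,y+e)/\mathcal N_k$ are bounded by a constant times $(1+|y|)^{p_k}$, uniformly in $k$.
The variables $(1+|\tilde S_\ell|)^{p_k}$ are uniformly integrable by \ref{W2}, because $s^{p_k}\le C(1+\Theta_{p_k}(s))$.
We may therefore divide \eqref{eq:split} by $\mathcal N_k$ and apply Lemma~\ref{lem:Jlim} under the expectations. This gives
\[
\limsup_{k\to\infty}\left|\frac{\EE_x^k[\Psi\,\Phi(Y_k);\tau>T_k]}{\mathcal N_k}-\mu_k(\Phi)\,\EE_x[\Psi\,h(S_\ell);\tau>\ell]\right|\le C_*\eta_\ell .
\]
Now let $\ell\to\infty$. The right-hand side tends to zero by \eqref{eq:eta}.
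By \eqref{eq:Vn} and dominated convergence,
\[
\EE_x[\Psi\,h(S_\ell);\tau>\ell]=\EE_x[\Psi\,V_{\ell-j}(S_j);\tau>j]\longrightarrow\EE_x[\Psi\,V(S_j);\tau>j].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(2)}
Proposition~\ref{prop:main} with $\Psi=\Phi=1$ gives
\begin{equation}\label{eq:total}
\PP_x^k(\tau>T_k)/\mathcal N_k\longrightarrow V(x).
\end{equation}
It remains to choose $n_k$ and to compute $\mathcal N_k$.
If $T_k<\infty$, take $n_k=T_k$. Then $\psi_k(y)=u_k(a_k+y/\sqrt{T_k})$, as required.

If $T_k=\infty$, take $n_k=k$ and put $z:=\sqrt k\,a_k$. By \eqref{eq:bridge},
\[
\psi_k(y)=k^{-p_k/2}\,u_k(z+y)\,\Lambda_k(z+y,z).
\]
So \eqref{eq:uinv} gives $\mathcal N_k=\kappa\,k^{-p_k/2}u_k(z)=\kappa\,u_k(a_k)=\kappa\,h_k(b_k)$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
By Lemma~\ref{lem:Lambda}, $h_k/h\to1$ uniformly on compact subsets of $\cC$.
Homogeneity and \eqref{eq:main} give
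\[
\frac{\PP_x^k(\tau=\infty)}{\kappa V(x)h(b_k)}=(1+o(1))\,\frac{h_k(b_k)}{h(b_k)}=(1+o(1))\,|b_k|^{p_k-p}.
\]
This proves the equivalence.

Put $\varepsilon_k:=\|\Sigma_k-\Sigma\|$, so that $\|M_k-I\|=O(\varepsilon_k)$.
The map $y\mapsto M_ky/|M_ky|$ is a diffeomorphism of $\mathbb S^{d-1}$ with bi-Lipschitz constant $1+O(\varepsilon_k)$.
It carries $K\cap\mathbb S^{d-1}$ onto $K_k\cap\mathbb S^{d-1}$, and it changes every Rayleigh quotient by a factor $1+O(\varepsilon_k)$.
Hence the principal eigenvalues differ by $O(\varepsilon_k)$, and so $p_k-p=O(\varepsilon_k)$.
This proves the second assertion.

Finally, consider the setting of the conjecture and any sequence $t_k\downarrow0$.
For large $k$, conditions \ref{W1}--\ref{W3} hold by Remark~\ref{rmk:hyp}.
The directions of the drifts converge to $m/|m|\in\cC$, and $\varepsilon_k\log|b_k|=O(t_k|\log t_k|)\to0$.
By Theorem~\ref{thm:A}(1), $V$ is positive at all lattice points of large depth.
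Harmonicity and irreducibility then make it positive on all of $\cC\cap\ZZ^d$.
Since $V\sim h$ along interior rays, it is the function that appears in the conjecture.
Hence \eqref{eq:conj} holds. \qed

\subsection{Proof of Theorem \ref{thm:C}}
For smooth $\Phi$ with bounded derivatives of orders $0$ to $5$, the claim follows from Proposition~\ref{prop:main} and \eqref{eq:total}, because $V(x)>0$.
The measures $\mu_k$ are tight by \eqref{eq:psibound}.
Taking $\Psi=1$ and smooth cutoffs for $\Phi$, we see that the conditional laws of $Y_k$ are tight as well.
A bounded continuous $\Phi$ can be approximated uniformly on any ball by uniformly bounded smooth functions of compact support.
The general case follows. \qed

\end{document}
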